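\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{teor}{Theorem}[section]
\newtheorem{corol}[teor]{Corollary}
\newtheorem{prop}[teor]{Proposition}
\newtheorem{lem}[teor]{Lemma}

\newcommand\id{\operatorname{id}}
\newcommand\co{\operatorname{co}}
\newcommand\can{\operatorname{can}}

\begin{document}

\title[Normality in deformations of finite groups]{A short proof of
the normality criterion for cocycle deformations of finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a normal subgroup of a finite group $G$, and let $L$ be a
cocycle deformation of $k^G$. Galindo and Natale determined, in
group-theoretical terms, when the Hopf subalgebra of $L$ coming from
$k^{G/F}$ is normal. We give a short and elementary proof of their
theorem. Normality is shown to mean that certain subalgebras of
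invariants in the associated Galois object commute, and the criterion
then follows from the double centralizer theorem in a matrix algebra.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

Let $H$ be a finite dimensional Hopf algebra over a field $k$. An
invertible 2-cocycle $\sigma$ determines two new products on $H$. One
gives a Hopf algebra $L = H^{\sigma}$, the cocycle deformation of
\cite{doi}. The other gives an $(L,H)$-bigalois object
$A = H^{(\sigma)}$.

A Hopf subalgebra of $H$ remains a Hopf subalgebra of $L$, but it may
cease to be \emph{normal}, that is, stable under the adjoint actions.
Galindo and Natale used this in \cite{GN1} to obtain simple Hopf
algebras from groups that are not simple. In \cite{GN2} they decided
exactly when normality survives if $H$ is the algebra of functions on
a finite group. The purpose of this note is to simplify the proof of
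that result.

\medbreak As in \cite{GN2}, the field $k$ is algebraically closed of
characteristic zero. Fix a finite group $G$ and an epimorphism
$G \to G'$ with kernel $F$. By the work of Movshev and Davydov
\cite{Mv, Davydov}, a $k^G$-Galois object has the form
$A = A(G,S,\alpha)$, with $S$ a subgroup of $G$ and $\alpha$ a
non-degenerate 2-cocycle on $S$; the construction is recalled in
Section \ref{invariants}. Let $L = L(A,k^G)$ be the left Galois Hopf
algebra of $A$, and let $L' \subseteq L$ be the Hopf subalgebra
corresponding to $k^{G'} \subseteq k^G$.

Following \cite{GN2}, we call $s \in S$ \emph{$(\alpha,F)$-regular} if
$\alpha(s,t) = \alpha(t,s)$ whenever $t \in S \cap F$ commutes with
$s$. The group $G$ acts on the algebra $A$, and $A^X$ denotes the
invariants of a subgroup $X$. We write $[U,V]=0$ when every element of
$U$ commutes with every element of $V$.

\begin{teor}\label{main}
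The following are equivalent:
\begin{enumerate}
\item[(i)] $L'$ is normal in $L$.
\item[(ii)] $[A^{C_G(f)}, A^F] = 0$, for all $f \in F$.
\item[(iii)] $F \subseteq C_G(s)$, for all $(\alpha,F)$-regular
$s \in S$.
\end{enumerate}
\end{teor}

The equivalence of (i) and (iii) is \cite[Theorem 1.1]{GN2}. The proof
given there, which is the only one we know of, starts from
Schauenburg's Galois correspondence and normality criterion
\cite[Theorems 3.6 and 3.8]{scha-corr}. These turn (i) into the
stability of $A^F$ under the Miyashita-Ulbrich action. That action is
then computed on an induced model of $A$, and stability is tested on a
basis of $A^F$ built from a monomial representation on
$G \times_S S$.

We pass through (ii) instead, and need neither the Galois
correspondence, nor the Miyashita-Ulbrich action, nor a basis of
$A^F$. The idea is that $L'$ is normal exactly when every right
$A^F$-linear $G$-endomorphism of $A$ is also left $A^F$-linear. Such
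an endomorphism is a sum $\sum_{f \in F} a_f f$, and comparing
coefficients gives (ii). Since $A$ consists of matrix-valued functions
on $G$, condition (ii) can be checked pointwise, and this gives (iii).
Apart from the descriptions of $A$ and $L$, the only results quoted in
the proof are the textbook criterion \eqref{normal} below, Maschke's
theorem and the double centralizer theorem.

\medbreak Several ingredients have precedents. Lemma \ref{sides} is
close to a dual form of the identity
$L/L(L')^+ \simeq (A \otimes_{A^F} A)^{\co k^G}$ of \cite{scha-corr}.
Lemma \ref{expansion} is the dual basis argument of Chase, Harrison
and Rosenberg \cite{CHR}; see \cite{DM} for noncommutative rings.
Lemma \ref{average} is the classical class sum computation in a
twisted group algebra \cite{karpi}, which also underlies
\cite[Section 4]{GN2}. Condition (ii) is similar in spirit to Natale's
criterion \cite[Proposition 3.10]{Na}, which expresses the normality
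of a quotient of a quasitriangular Hopf algebra by a commutation
relation involving the $R$-matrix.

\medbreak Section \ref{prels} restates normality in terms of
endomorphisms of $A$. Section \ref{groups} proves that (i) is
equivalent to (ii), and Section \ref{invariants} determines which
subalgebras $A^X$ commute with $A^F$. The theorem follows in Section
\ref{proof}. Section \ref{examples} contains two applications.

\section{Preliminaries on cocycle deformations}\label{prels}

Let $H$ be a finite dimensional Hopf algebra with multiplication $m$,
counit $\epsilon$ and comultiplication $\Delta(a) = a_1 \otimes a_2$.
An \emph{$H$-Galois object} is a right $H$-comodule algebra $A$ with
$A^{\co H} = k$, such that the map
$\can: A \otimes A \to A \otimes H$,
$x \otimes y \mapsto xy_{(0)} \otimes y_{(1)}$, is bijective.

Up to isomorphism, $A = H^{(\sigma)}$ for a normalized convolution
invertible 2-cocycle $\sigma$, and then its left Galois Hopf algebra
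is $L = H^{\sigma}$; see \cite[Proposition 8.3.6]{Mont} and
\cite[Proposition 3.1.6]{scha-survey}. This means that $A = L = H$ as
vector spaces, that the comultiplication of $L$ and both coactions on
$A$ are given by $\Delta$, and that the products of $A$ and $L$ are,
respectively,
$$ab = \sigma(a_1,b_1)\, m(a_2 \otimes b_2), \qquad
a \cdot_{\sigma} b = \sigma(a_1,b_1)\, m(a_2 \otimes b_2)\,
\sigma^{-1}(a_3,b_3).$$
It follows at once that
\begin{equation}\label{products}
\Delta(ab) = (a_1 \cdot_{\sigma} b_1) \otimes a_2b_2, \qquad
\epsilon(ab) = \sigma(a,b).
\end{equation}

A Hopf subalgebra $H' \subseteq H$ is closed under both products.
Inside $A$ it is a subalgebra, which we call $B$. Inside $L$ it is the
Hopf subalgebra $L'$ corresponding to $H'$. Put
$(L')^+ = L' \cap \ker \epsilon$. As for any Hopf subalgebra of a
finite dimensional Hopf algebra \cite[Corollary 3.4.4]{Mont},
\begin{equation}\label{normal}
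L' \text{ is normal in } L \iff L(L')^+ = (L')^+L.
\end{equation}

\begin{lem}\label{sides}
$L'$ is normal in $L$ if and only if every right $B$-linear
$H$-comodule map $T: A \to A$ is also left $B$-linear.
\end{lem}

\begin{proof}
The $H$-comodule maps $A \to A$ are the maps
$T_{\xi}(a) = \xi(a_1)a_2$, with $\xi \in L^*$. Indeed, these are
colinear, and applying $\epsilon \otimes \id$ to
$\Delta T = (T \otimes \id)\Delta$ gives $T = T_{\epsilon T}$.

Fix $\xi$, and define a linear form $\beta$ on the coalgebra
$H \otimes H'$ by
$\beta(a,b) = \xi(a \cdot_{\sigma} b) - \xi(a)\epsilon(b)$. Thus
$\beta = 0$ if and only if $\xi$ vanishes on $L(L')^+$. By
\eqref{products},
$$T_{\xi}(ab) - T_{\xi}(a)b = \beta(a_1,b_1)\, a_2b_2, \qquad
a \in A,\ b \in B.$$
If $\beta = 0$, then $T_{\xi}$ is right $B$-linear. Conversely, if
$T_{\xi}$ is right $B$-linear, applying $\epsilon$ shows that the
convolution $\beta * \sigma$ is zero on $H \otimes H'$. Then
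$\beta = 0$, because $\sigma$ is invertible. The same computation on
$H' \otimes H$ shows that $T_{\xi}$ is left $B$-linear if and only if
$\xi$ vanishes on $(L')^+L$.

The condition in the lemma therefore says that
$(L')^+L \subseteq L(L')^+$. These two spaces have the same dimension,
since the antipode of $L$ is bijective and interchanges them. Now
apply \eqref{normal}.
\end{proof}

\section{Endomorphisms of Galois objects for finite groups}
\label{groups}

From now on $H = k^G$ and $H' = k^{G'} = k^{G/F}$. Let
$(e_g)_{g \in G}$ be the basis of $k^G$ dual to $G$. Writing the
coaction as $a \mapsto \sum_g g.a \otimes e_g$ makes $G$ act on $A$ by
algebra automorphisms, and the comodule maps are the $G$-equivariant
ones. On $H^{(\sigma)}$ this action is right translation of functions,
so $B = A^F$.

\begin{lem}\label{expansion}
The right $B$-linear maps $T: A \to A$ are exactly those of the form
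\begin{equation}\label{T}
T(x) = \sum_{f \in F} a_f\, (f.x), \qquad a_f \in A,
\end{equation}
and the coefficients $a_f$ are determined by $T$.
\end{lem}

\begin{proof}
Let $\sum_i u_i \otimes v_i = \can^{-1}(1 \otimes e_1)$. Then
$\sum_i u_i(g.v_i) = \delta_{1,g}$, and hence
$\sum_i (h.u_i)(g.v_i) = \delta_{h,g}$, for all $g, h \in G$. A map of
the form \eqref{T} is clearly right $B$-linear, and its coefficients
are recovered as $a_f = \sum_i T(u_i)(f.v_i)$.

Conversely, every $x \in A$ satisfies
$x = \sum_i u_i \sum_{f \in F} f.(v_ix)$, where the inner sums belong
to $B$. So if $T$ is right $B$-linear, then
$T(x) = \sum_{f \in F} \sum_i T(u_i)(f.v_i)(f.x)$, which has the form
\eqref{T}.
\end{proof}

\begin{prop}\label{first}
$L'$ is normal in $L$ if and only if $[A^{C_G(f)}, A^F] = 0$, for all
$f \in F$.
\end{prop}

\begin{proof}
Let $T$ be as in \eqref{T}. For $b \in B$ and $g \in G$ we have
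\begin{align*}
T(bx) - bT(x) & = \sum_{f \in F} (a_fb - ba_f)(f.x), \\
g.T(g^{-1}.x) & = \sum_{f \in F} (g.a_f)(gfg^{-1}.x).
\end{align*}
By uniqueness of the coefficients, $T$ is left $B$-linear if and only
if every $a_f$ commutes with $B$, and $T$ is $G$-equivariant if and
only if
\begin{equation}\label{equivariant}
g.a_f = a_{gfg^{-1}}, \qquad g \in G,\ f \in F.
\end{equation}
Condition \eqref{equivariant} forces $a_f \in A^{C_G(f)}$. Moreover,
each $a \in A^{C_G(f)}$ occurs as $a_f$ in a solution of
\eqref{equivariant}: put $a_{gfg^{-1}} = g.a$ on the conjugacy class
of $f$, and let the other coefficients be zero. The proposition now
follows from Lemmas \ref{sides} and \ref{expansion}.
\end{proof}

\section{Commuting subalgebras of invariants}\label{invariants}

Let $M = k_{\alpha}S$ be the twisted group algebra, with basis
$(x_s)_{s \in S}$ and product $x_sx_t = \alpha(s,t)x_{st}$. The group
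$S$ acts on $M$ by $s \triangleright y = x_syx_s^{-1}$. For a subgroup
$Y \subseteq S$, the subalgebra of invariants $M^Y$ is thus the
centralizer of $k_{\alpha}Y$ in $M$. Non-degeneracy of $\alpha$ means
that $1$ is the only $(\alpha,G)$-regular element of $S$.

The Galois object attached to $(S,\alpha)$ in \cite{Mv, Davydov} is
$$A(G,S,\alpha) = \{a: G \to M \mid a(sg) = s \triangleright a(g)
\text{ for all } s \in S,\ g \in G\},$$
with pointwise product and action $(g.a)(h) = a(hg)$. The condition in
Proposition \ref{first} depends only on the isomorphism class of the
$G$-algebra $A$, so we may check it in this model. Put $N = S \cap F$.

\begin{lem}\label{average}
Let $Y$ be a normal subgroup of $S$. Then
$M^N \subseteq k_{\alpha}Y$ if and only if $Y$ contains every
$(\alpha,F)$-regular element of $S$.
\end{lem}

\begin{proof}
The space $M^N$ is spanned by the sums
$z_s = \sum_{n \in N} n \triangleright x_s$, $s \in S$, and $z_s$ is a
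linear combination of the $x_t$ with $t$ conjugate to $s$. For
$n \in C_N(s)$ we have $n \triangleright x_s = c_nx_s$, where
$c_n = \alpha(n,s)/\alpha(s,n)$, and therefore $z_s = c_nz_s$.

If $s$ is not $(\alpha,F)$-regular, then some $c_n \neq 1$, so
$z_s = 0$. If $s$ is $(\alpha,F)$-regular, then the coefficient of
$x_s$ in $z_s$ is $|C_N(s)| \neq 0$, so $z_s \in k_{\alpha}Y$ if and
only if $s \in Y$.
\end{proof}

The case $F = G$, $Y = 1$ shows that the center $M^S$ of $M$ is $k$.
By Maschke's theorem, $k_{\alpha}Y$ is semisimple for every subgroup
$Y \subseteq S$. Hence $M$ is a full matrix algebra, and the double
centralizer theorem gives
\begin{equation}\label{double}
\{y \in M \mid [y, M^Y] = 0\} = k_{\alpha}Y.
\end{equation}

\begin{prop}\label{second}
Let $X$ be a subgroup of $G$. Then $[A^X, A^F] = 0$ if and only if
every $(\alpha,F)$-regular element of $S$ lies in
$\bigcap_{g \in G} gXg^{-1}$.
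\end{prop}

\begin{proof}
Put $Y_g = S \cap gXg^{-1}$. We claim that
$$\{a(g) \mid a \in A^X\} = M^{Y_g}, \qquad g \in G.$$
If $a \in A^X$ and $s \in Y_g$, then $sg \in gX$, so that
$s \triangleright a(g) = a(sg) = a(g)$. Conversely, let
$y \in M^{Y_g}$. Set $a(sgh) = s \triangleright y$ for $s \in S$,
$h \in X$, and $a = 0$ outside $SgX$. This is well defined, because
$sgh = s'gh'$ implies $s^{-1}s' \in Y_g$. Then $a \in A^X$ and
$a(g) = y$, proving the claim.

In particular, the values of $A^F$ at any $g \in G$ form the
subalgebra $M^N$. As the product is pointwise, \eqref{double} yields
\begin{align*}
[A^X, A^F] = 0 & \iff [M^{Y_g}, M^N] = 0 \text{ for all } g \in G \\
& \iff M^N \subseteq k_{\alpha}Y_g \text{ for all } g \in G.
\end{align*}
It remains to apply Lemma \ref{average} to the normal subgroup
$Y = \bigcap_g Y_g$ of $S$.
\end{proof}

\section{Proof of the normality criterion}\label{proof}

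\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{first} says that (i) and (ii) are equivalent. By
Proposition \ref{second}, condition (ii) holds if and only if every
$(\alpha,F)$-regular element lies in
$$\bigcap_{f \in F}\, \bigcap_{g \in G} C_G(gfg^{-1}) = C_G(F).$$
This is condition (iii).
\end{proof}

\section{Examples}\label{examples}

The same propositions allow normality to be read from the cocycle
$\sigma$, without knowing the pair $(S,\alpha)$.

\begin{corol}
Let $L = (k^G)^{\sigma}$ and $C = C_G(F)$. Then $L'$ is normal in $L$
if and only if $\sigma(a,b) = \sigma(b,a)$, for all $a \in k^{G/C}$
and $b \in k^{G/F}$.
\end{corol}

\begin{proof}
The subgroup $C$ is normal in $G$. By Theorem \ref{main} and
Proposition \ref{second}, $L'$ is normal if and only if
$[A^C, A^F] = 0$. In $A = H^{(\sigma)}$, the subalgebras $A^C$ and
$A^F$ are the subcoalgebras $k^{G/C}$ and $k^{G/F}$. If they commute,
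the stated symmetry follows from $\epsilon(ab) = \sigma(a,b)$. The
converse follows from $ab = \sigma(a_1,b_1)\, m(a_2 \otimes b_2)$,
since $m$ is commutative.
\end{proof}

\begin{corol}\label{centerless}
Suppose that $S \cap C_G(F) = 1$. Then $L'$ is normal in $L$ if and
only if $S \subseteq F$.
\end{corol}

\begin{proof}
By Theorem \ref{main} and Lemma \ref{average} with $Y = 1$, normality
is equivalent to $M^N = k$. By \eqref{double}, this is equivalent to
$k_{\alpha}N = M$, that is, to $N = S$.
\end{proof}

Corollary \ref{centerless} applies to every normal subgroup $F \neq 1$
of an almost simple group $G$, since then $C_G(F) = 1$. For
$G = \mathbb S_n$, $n \geq 5$, it recovers the result of
\cite[Section 6]{GN2} that $L$ is simple precisely when
$S \nsubseteq \mathbb A_n$.

\end{document}
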